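\documentclass{amsart}
\usepackage{amsmath, amssymb, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{chunk}[equation]{}

\newcommand{\edim}{\operatorname{edim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bs}{\boldsymbol}

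\begin{document}

\title[Independent elements]{Colengths of independent elements and multiplicities of flat extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least possible colength of an ideal generated by elements of prescribed orders that are independent in the sense of Lech, in an arbitrary noetherian local ring. In particular, the colength is at least the product of the orders. We also prove that Meng's strengthening of Lech's conjecture holds without any grading, for flat local maps of prime characteristic with Cohen-Macaulay closed fiber.
\end{abstract}


\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $(S,\fn)$ be a noetherian local ring. Elements $x_1,\dots,x_r$ in $\fn$ are \emph{independent} if in each relation $\sum a_ix_i=0$ all the coefficients lie in the ideal $I:=(x_1,\dots,x_r)$. Regular sequences have this property. So does the image, under a flat local map $(R,\fm)\to (S,\fn)$, of a minimal generating set of $\fm$. Lech~\cite{Lech64} introduced the notion in order to study such maps, and proved that $r$ is at most the embedding dimension of $S$ when $I$ has finite colength.

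Suppose that $x_i$ lies in $\fn^{t_i}$ for each $i$. If the $x_i$ are a system of parameters, then the theory of multiplicities gives
\begin{equation}
\label{eq:problem}
\ell(S/I)\ge t_1\cdots t_r\,.
\end{equation}
There can be many more than $\dim S$ independent elements, and multiplicities then account for only $\dim S$ of these factors. The problem of establishing \eqref{eq:problem} for independent elements goes back to Hanes~\cite{Hanes01}. To our knowledge it has been solved only for homogeneous elements of a standard graded ring.\footnote{We did not have access to the text of \cite{Hanes01}; our account of it rests on \cite{Meng} and on recollection.} Our first result settles the problem for all local rings, and gives the optimal constant.

\begin{theorem}[Theorem~\ref{th:colength}]
\label{IntroThm1}
Let $x_1,\dots,x_r$ be independent, with $x_i\in\fn^{t_i}$, and suppose that $S/I$ has finite length. With $n:=\edim S$ one has
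\[
\ell(S/I)\ge (n-r+1)\,t_1\cdots t_r\,.
\]
Equality holds if and only if the Hilbert series of $S/I$ is
\[
\bigl(1+(n-r)z\bigr)\prod_{i=1}^r(1+z+\cdots+z^{t_i-1})\,.
\]
\end{theorem}

Equality occurs for every $n\ge r$ and all $t_1,\dots,t_r$; see Example~\ref{ex:sharp}. The proof applies also to modules of finite projective dimension. It gives the following counterpart for lengths of the bound on Loewy lengths due to Avramov, Buchweitz, Iyengar, and Miller~\cite{ABIM}.

\begin{corollary}[Corollary~\ref{co:conormal}]
Let $(Q,\fq)$ be a local ring and $J\subseteq\fq^2$ an ideal such that the $Q/J$-module $J/J^2$ has a free summand of rank $c$. Each $Q/J$-module $L$ of finite projective dimension satisfies $\ell(L)\ge 2^c\,\ell(L/\fq L)$.
\end{corollary}

Lech~\cite{Lech60} conjectured that $e(R)\le e(S)$ for each flat local map $R\to S$. Ma~\cite{Ma23} proved this when $R$ is standard graded over a perfect field, and the general case is proved in the recent preprint \cite{OAI}. Meng~\cite[Theorem~A]{Meng} found that the orders of the generators of $\fm S$ force a stronger inequality, provided that $\dim R=\dim S$ and that, up to completion, $S$ is standard graded and $\fm S$ is homogeneous. We remove the grading as follows.

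\begin{theorem}[Corollary~\ref{co:flat} and Theorem~\ref{th:flat}]
\label{IntroThm2}
Let $(R,\fm)\to(S,\fn)$ be a flat local map, and set $d:=\dim R$. Let $y_1,\dots,y_r$ minimally generate $\fm$, and suppose that $y_i\in\fn^{t_i}$, where $1\le t_1\le\cdots\le t_r$.
\begin{enumerate}[\quad\rm(1)]
\item
If the classes of the $y_i$ in $\fn^{t_i}/\fn^{t_i+1}$ generate an ideal of finite colength in $\gr_{\fn}S$, then
\[
e(S)\ge(\edim S-r+1)\,t_1\cdots t_{r-d}\,e(R)\,.
\]
\item
If $R$ has prime characteristic and $S/\fm S$ is Cohen-Macaulay, then
\[
e(S)\ge t_1\cdots t_{r-d}\,e(R)\,.
\]
\end{enumerate}
\end{theorem}

Part (1) holds in all characteristics; it contains Meng's theorem and improves its constant. Part (2) covers every flat local map between rings of the same dimension and of prime characteristic. We do not prove (2) in other characteristics.

Lech observed that colength is additive when one of a set of independent elements is factored. An element of $\fn^t$ rarely factors, but it is always the $t$th power of a matrix with entries in $\fn$. This is the device that Herzog, Ulrich, and Backelin~\cite{HUB} used to construct Ulrich modules over strict complete intersections. In Section~\ref{se:roots} we combine these two ideas, and Sections~\ref{se:colength} and \ref{se:mult} draw the consequences. Part (2) of Theorem~\ref{IntroThm2} needs more than independence; see Example~\ref{ex:failure}. Its proof, in Section~\ref{se:flat}, uses the lower bound on Dutta multiplicities from \cite{OAI}. No other result here depends on that preprint.

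\section{Matrix roots of independent elements}
\label{se:roots}
In this section $S$ is a nonzero commutative ring and $M$ is an $S$-module. Lengths are allowed to be infinite.

\begin{chunk}
\label{ch:independent}
A sequence $\bs x:=x_1,\dots,x_r$ in $S$ is \emph{$M$-independent} if an equality $\sum x_im_i=0$, with $m_i\in M$, implies that each $m_i$ is in $(\bs x)M$. This property does not depend on the order of the $x_i$, and it passes from $M$ to direct sums of copies of $M$.

For $M=S$ and $I:=(\bs x)$, it says that the classes of the $x_i$ form a basis of $I/I^2$ over $S/I$. Indeed, $\sum a_ix_i$ is in $I^2$ precisely when $\sum(a_i-b_i)x_i=0$ for some $b_i\in I$.
\end{chunk}

For $M=S$ the next result is due to Lech~\cite{Lech64}. His argument works for modules.

\begin{lemma}
\label{le:lech}
Let $a,b$ be elements of $S$ and $\bs x':=x_2,\dots,x_r$ a sequence such that $ab,\bs x'$ is $M$-independent. Then $a,\bs x'$ is $M$-independent, and there is an exact sequence
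\[
0\longrightarrow M/(a,\bs x')M\xrightarrow{\ b\ }M/(ab,\bs x')M\longrightarrow M/(b,\bs x')M\longrightarrow 0\,.
\]
\end{lemma}

\begin{proof}
All sums below run over $2\le i\le r$. Suppose $am_1+\sum x_im_i=0$. Multiplying by $b$ and using the hypothesis, we can write $m_1=abu_1+\sum x_iu_i$. In particular $m_1$ is in $(a,\bs x')M$. Substitution gives
\[
ab(au_1)+\sum x_i(m_i+au_i)=0\,.
\]
Thus $m_i+au_i$ is in $(ab,\bs x')M$, and so $m_i$ is in $(a,\bs x')M$ for $i\ge 2$ as well.

As for the sequence, only the injectivity of the first map needs an argument. If $bm=abu_1+\sum x_iu_i$, then multiplication by $a$ yields
\[
ab(m-au_1)-\sum x_i(au_i)=0\,.
\]
Hence $m-au_1$ is in $(ab,\bs x')M$, and $m$ is in $(a,\bs x')M$.
\end{proof}

The construction below comes from generalized Clifford algebras; see \cite{Childs} and \cite{HUB}. We include it to make plain that it needs no hypothesis on $S$.

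\begin{lemma}
\label{le:root}
Let $\fa$ be an ideal of $S$, let $t\ge 1$, and let $x\in\fa^t$. There is a nonzero finite free $S$-module $F$ and an endomorphism $\alpha$ of $F$ with $\alpha(F)\subseteq\fa F$ and $\alpha^t=x\cdot\mathrm{id}_F$.
\end{lemma}

\begin{proof}
Write $x=w_1+\cdots+w_m$, where $m\ge 1$ and $w_j=\prod_{h\in\bbZ/t}a_{j,h}$ with $a_{j,h}\in\fa$. Let $\Phi_t$ be the $t$th cyclotomic polynomial, set $S':=S[Z]/(\Phi_t)$, and write $\zeta$ for the class of $Z$. Let $E$ be the free $S'$-module with basis $(e_h)_{h\in\bbZ/t}$, and define endomorphisms of $E$ by
\[
\beta_j(e_h):=a_{j,h}e_{h+1}\qquad\text{and}\qquad \delta(e_h):=\zeta^he_h\,.
\]
They satisfy $\beta_j^t=w_j$, $\delta^t=1$, and $\delta\beta_j=\zeta\beta_j\delta$. Let $F$ be the $m$-fold tensor power of $E$ over $S'$; it is finite free over $S$. On $F$ consider the maps
\[
\gamma_j:=\delta^{\otimes(j-1)}\otimes\beta_j\otimes 1^{\otimes(m-j)}\qquad\text{for $1\le j\le m$.}
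\]
One has $\gamma_j^t=w_j$, and $\gamma_j\gamma_i=\zeta\gamma_i\gamma_j$ for $i<j$.

If $u$ and $v$ are $S'$-linear maps with $vu=\zeta uv$, then the coefficient of $u^hv^{t-h}$ in $(u+v)^t$ is a Gaussian binomial coefficient evaluated at $\zeta$. For $0<h<t$ that polynomial is divisible by $\Phi_t$ in $\bbZ[Z]$, so $(u+v)^t=u^t+v^t$. Applying this repeatedly, with $u=\gamma_1+\cdots+\gamma_{j-1}$ and $v=\gamma_j$, shows that $\alpha:=\gamma_1+\cdots+\gamma_m$ satisfies $\alpha^t=x$. Its image lies in $\fa F$ by construction.
\end{proof}

\begin{chunk}
\label{ch:setup}
Fix an ideal $\fa$, positive integers $t_1,\dots,t_r$, and elements $x_i\in\fa^{t_i}$. Apply Lemma~\ref{le:root} to each $x_i$, and let $F$ be the tensor product over $S$ of the resulting free modules. It has rank $s\ge 1$, and it carries \emph{commuting} endomorphisms $\alpha_1,\dots,\alpha_r$ with
\[
\alpha_i(F)\subseteq\fa F\qquad\text{and}\qquad\alpha_i^{t_i}=x_i\cdot\mathrm{id}_F\,.
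\]
For each tuple $\bs a=(a_1,\dots,a_r)$ with $1\le a_i\le t_i$, set
\[
U_{\bs a}:=F\big/\textstyle\sum_i\alpha_i^{a_i}(F)\qquad\text{and}\qquad U:=U_{(1,\dots,1)}\,.
\]
These are modules over $S/(\bs x)$, and $U_{\bs t}$ is free of rank $s$ over that ring. We write $\bs a[i\mapsto b]$ for the tuple obtained from $\bs a$ by changing its $i$th entry to $b$.
\end{chunk}

\begin{proposition}
\label{pr:filtration}
In the notation of \ref{ch:setup}, suppose that $\bs x$ is $M$-independent. For all $\bs a$ and $i$, and all $b,c\ge1$ with $b+c\le t_i$, there is an exact sequence
\begin{equation}
\label{eq:ses}
0\to U_{\bs a[i\mapsto b]}\otimes_SM\to U_{\bs a[i\mapsto b+c]}\otimes_SM\to U_{\bs a[i\mapsto c]}\otimes_SM\to 0\,.
\end{equation}
Consequently $(M/(\bs x)M)^s$ has a filtration with $t_1\cdots t_r$ factors, each isomorphic to $U\otimes_SM$, and
\[
\ell(M/(\bs x)M)\ge t_1\cdots t_r\,\ell(M/\fa M)\,.
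\]
\end{proposition}

\begin{proof}
As the $\alpha_i$ commute, $N:=F\otimes_SM$ is a module over the polynomial ring $S[A_1,\dots,A_r]$, with $A_i$ acting through $\alpha_i$. As an $S$-module it is $M^s$, and $A_i^{t_i}$ acts on it as $x_i$ does. Thus $A_1^{t_1},\dots,A_r^{t_r}$ is $N$-independent. By the first part of Lemma~\ref{le:lech}, so is $A_1^{a_1},\dots,A_r^{a_r}$ whenever $1\le a_i\le t_i$ for all $i$. The second part of the lemma, applied to the factorization $A_i^{b+c}=A_i^bA_i^c$, gives \eqref{eq:ses}.

It follows by induction on $\sum a_i$ that $U_{\bs a}\otimes_SM$ has a filtration by $a_1\cdots a_r$ copies of $U\otimes_SM$. The case $\bs a=\bs t$ is the stated filtration. The inequality holds because $U\otimes_SM$ surjects onto $(M/\fa M)^s$.
\end{proof}

\section{Colengths}
\label{se:colength}
From now on local rings are noetherian. In this section and the next, $(S,\fn)$ is a local ring of embedding dimension $n$, and $x_1,\dots,x_r$ are independent elements with $x_i\in\fn^{t_i}$ and $t_i\ge 1$. Set $I:=(x_1,\dots,x_r)$. We use the notation of \ref{ch:setup} with $\fa:=\fn$. The \emph{Hilbert series} of a finitely generated $S$-module $M$ is $\sum_j\ell(\fn^jM/\fn^{j+1}M)z^j$.

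\begin{theorem}
\label{th:colength}
If $S/I$ has finite length, then $\ell(S/I)\ge(n-r+1)\,t_1\cdots t_r$. Equality holds if and only if the Hilbert series of $S/I$ is
\[
\bigl(1+(n-r)z\bigr)\prod_{i=1}^r(1+z+\cdots+z^{t_i-1})\,.
\]
\end{theorem}

\begin{proof}
Set $V:=F/IF\cong(S/I)^s$. Proposition~\ref{pr:filtration} gives
\begin{equation}
\label{eq:count}
s\,\ell(S/I)=\ell(V)=t_1\cdots t_r\,\ell(U)\,.
\end{equation}
The $\alpha_i$ induce a map of vector spaces
\[
\bar\alpha\colon (F/\fn F)^r\longrightarrow\fn F/\fn^2F\,,
\]
whose rank is at most $rs$. Therefore
\begin{equation}
\label{eq:U}
\ell(U)\ge\ell(U/\fn^2U)=s(n+1)-\rank\bar\alpha\ge s(n-r+1)\,.
\end{equation}
Together with \eqref{eq:count}, this is the desired inequality.

If the Hilbert series is as stated, then setting $z=1$ shows that equality holds. Conversely, assume equality. Then \eqref{eq:U} forces $\fn^2U=0$ and $\bar\alpha$ to be injective. For $j\ge 0$ write $A^jF$ for the sum of the images of the monomials of degree $j$ in the $\alpha_i$, and define $A^jV$ likewise. Each element of $\fn^2F$ has the form $\sum\alpha_i(v_i)$, and the injectivity of $\bar\alpha$ implies $v_i\in\fn F$. So $\fn^2F=\fn A^1F$, and induction yields
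\[
\fn^{j+1}V=\fn A^jV\subseteq A^jV\subseteq\fn^jV\qquad\text{for $j\ge 0$.}
\]

Define integers $c_j$ by $\sum c_jz^j=\prod_i(1+z+\cdots+z^{t_i-1})$. Since $\alpha_i^{t_i}$ annihilates $V$, the monomials of degree $j$ in which each $\alpha_i$ has exponent less than $t_i$ give a surjection $U^{c_j}\to A^jV/A^{j+1}V$. By \eqref{eq:count}, all of these surjections are bijective. Hence
\begin{align*}
\ell(A^jV/\fn^{j+1}V)&=c_j\,\ell(U/\fn U)=sc_j\,,\\
\ell(\fn^jV/A^jV)&=c_{j-1}\,\ell(\fn U)=s(n-r)c_{j-1}\,,
\end{align*}
where $c_{-1}=0$. Adding these and dividing by $s$ gives the Hilbert series of $S/I$.
\end{proof}

\begin{example}
\label{ex:sharp}
Let $k$ be a field and $n\ge r$. In the ring
\[
S:=k[[u_1,\dots,u_r,v_1,\dots,v_{n-r}]]/(v_1,\dots,v_{n-r})^2
\]
the elements $x_i:=u_i^{t_i}$ form a regular sequence, and $\ell(S/I)=(n-r+1)\,t_1\cdots t_r$.
\end{example}

In the next statement $I$ need not have finite colength.

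\begin{proposition}
\label{pr:fpd}
If $L$ is an $S/I$-module of finite flat dimension, then
\[
\ell(L)\ge t_1\cdots t_r\,\ell(L/\fn L)\,.
\]
\end{proposition}

\begin{proof}
All Tor modules are computed over $S/I$. We claim that $\Tor_j(U_{\bs a},L)=0$ for all $\bs a$ and all $j\ge 1$. The proof is by induction on the number of indices $i$ with $a_i<t_i$. If there are none, then $U_{\bs a}$ is free.

Otherwise fix such an $i$, and set $\bs a':=\bs a[i\mapsto t_i-a_i]$ and $\bs a'':=\bs a[i\mapsto t_i]$. By \eqref{eq:ses}, with $M=S$, there are exact sequences
\[
0\to U_{\bs a}\to U_{\bs a''}\to U_{\bs a'}\to 0\qquad\text{and}\qquad 0\to U_{\bs a'}\to U_{\bs a''}\to U_{\bs a}\to 0\,.
\]
The claim holds for $\bs a''$ by induction, so for $j\ge 1$ we get
\[
\Tor_j(U_{\bs a},L)\cong\Tor_{j+1}(U_{\bs a'},L)\cong\Tor_{j+2}(U_{\bs a},L)\,.
\]
These modules vanish for $j\gg 0$, and hence for all $j\ge 1$.

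Thus the sequences \eqref{eq:ses} for $M=S$ stay exact on tensoring with $L$. So $L^s$ has a filtration by $t_1\cdots t_r$ copies of $U\otimes_SL$, and each copy surjects onto $(L/\fn L)^s$.
\end{proof}

\begin{corollary}
\label{co:conormal}
Let $(Q,\fq)$ be a local ring and $J\subseteq\fq^2$ an ideal such that the $Q/J$-module $J/J^2$ has a free summand of rank $c$. Each $Q/J$-module $L$ of finite projective dimension satisfies $\ell(L)\ge 2^c\,\ell(L/\fq L)$.
\end{corollary}

\begin{proof}
Choose an ideal $J'$ with $J^2\subseteq J'\subseteq J$ and $J/J'\cong(Q/J)^c$. A basis of $J/J'$ consists of independent elements of $S:=Q/J'$, and they lie in the square of its maximal ideal. Now apply Proposition~\ref{pr:fpd} with all $t_i=2$.
\end{proof}

\section{Multiplicities}
\label{se:mult}
We write $e(\fa)$ for the Hilbert-Samuel multiplicity of an ideal $\fa$ of finite colength, and $e(S)$ for $e(\fn)$. Standard facts about multiplicities and reductions are used freely; see \cite[\S14]{Matsumura} and \cite[Chapters 8 and 11]{HS}.

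\begin{proposition}
\label{pr:mult}
Set $d:=\dim S$ and assume $t_1\le\cdots\le t_r$. If the classes $x_i^*\in\fn^{t_i}/\fn^{t_i+1}$ generate an ideal of finite colength in $G:=\gr_{\fn}S$, then
\[
(n-r+1)\,t_1\cdots t_{r-d}\,e(I)\le e(S)\,\ell(S/I)\,.
\]
\end{proposition}

\begin{proof}
The hypothesis implies that $r\ge d$ and that $S/I$ has finite length. Set $b_j:=t_{r-d+j}$ for $1\le j\le d$. In view of Theorem~\ref{th:colength}, it suffices to prove
\[
e(I)\le b_1\cdots b_d\,e(S)\,.
\]
This is clear for $d=0$. Assume $d\ge 1$ and, as we may, that $S/\fn$ is infinite.

The ideal $L_j:=(x_1^*,\dots,x_{r-d+j}^*)$ satisfies $\dim G/L_j\le d-j$. It is generated in degrees at most $b_j$, and $G$ is standard graded, so a relevant homogeneous prime that contains the degree $b_j$ component of $L_j$ contains $L_j$. We can thus choose, one after the other, forms $g_j^*\in L_j$ of degree $b_j$ with $\dim G/(g_1^*,\dots,g_j^*)=d-j$. Lift $g_j^*$ to an element $g_j\in I\cap\fn^{b_j}$.

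Set $D:=b_1\cdots b_d$. The initial forms of the elements $g_j^{D/b_j}$ are a system of parameters of degree $D$ for $G$, so these elements generate a reduction of $\fn^D$. Therefore
\[
\frac{D^d}{b_1\cdots b_d}\,e(g_1,\dots,g_d)=e(\fn^D)=D^de(S)\,.
\]
It remains to note that $e(I)\le e(g_1,\dots,g_d)$.
\end{proof}

\begin{corollary}
\label{co:flat}
Part {\rm(1)} of Theorem~\ref{IntroThm2} holds.
\end{corollary}

\begin{proof}
By flatness, the relations on $y_1,\dots,y_r$ over $S$ are generated by those over $R$, and the latter have coefficients in $\fm$. So the $y_i$ are independent in $S$. The hypothesis forces $S/\fm S$ to have finite length. Hence $\dim S=d$ and $e(\fm S)=e(R)\,\ell(S/\fm S)$, and Proposition~\ref{pr:mult} gives the result.
\end{proof}

Without the hypothesis on initial forms, independence does not even imply that $e(I)\le e(S)\,\ell(S/I)$.

\begin{example}
\label{ex:failure}
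Let $A:=k[[u_1,\dots,u_4]]$. Take a variable $x_\mu$ for each monomial $\mu$ of degree $10$ in the $u_i$, and set
\[
S:=A[[x_\mu]]/(x_\mu x_\nu-\mu\nu)_{\mu,\nu}\qquad\text{and}\qquad I:=(x_\mu)_\mu\,.
\]
Then $S/I^2\cong(A/(\bs u)^{20})[x_\mu]/(x_\mu)^2$. So the $x_\mu$ are independent, by \ref{ch:independent}, and $\ell(S/I)=\binom{23}{4}=8855$.

The ring $S$ is finite over $A$, and of rank two: once $u_1$ is inverted, it is obtained by adjoining a square root of $u_1^{20}$. Since $I^2=(\bs u)^{20}S$, the ideal $(\bs u)S$ is a reduction of $\fn$. It follows that $e(S)=2$ and $e(I)=2\cdot 10^4>e(S)\,\ell(S/I)$.
\end{example}

\section{Flat maps in prime characteristic}
\label{se:flat}
Throughout this section $(R,\fm)\to(S,\fn)$ is a flat local map, $d:=\dim R$, and $y_1,\dots,y_r$ is a minimal generating set of $\fm$ with $y_i\in\fn^{t_i}$, where $1\le t_1\le\cdots\le t_r$.

\begin{theorem}
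\label{th:flat}
If $R$ has prime characteristic and $S/\fm S$ is Cohen-Macaulay, then
\[
e(S)\ge t_1\cdots t_{r-d}\,e(R)\,.
\]
\end{theorem}

Equality holds when $R=k[[y_1,\dots,y_r]]/(y_1,\dots,y_{r-d})^2$ and $S$ is obtained by adjoining a $t_i$th root of each $y_i$.

The proof is in \ref{ch:proof}. Following Ma~\cite{Ma17}, we factor the map through a ring $T$ over which $S$ is perfect, and compare $e(S)$ with a Frobenius limit over $T$. The additional point is that $T$ can be chosen so that its multiplicity records the $t_i$. The next two results hold in any characteristic. The count of standard monomials in the first one is the technique of Meng~\cite{Meng}.

\begin{lemma}
\label{le:weights}
Let $D$ be a positive common multiple of the $t_i$. The ideal $\fa:=(y_1^{D/t_1},\dots,y_r^{D/t_r})$ of $R$ satisfies
\[
e(\fa)\ge\frac{D^d}{t_{r-d+1}\cdots t_r}\,e(R)\,.
\]
\end{lemma}

\begin{proof}
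For $d=0$ both sides are $\ell(R)$, so assume $d\ge 1$. Let $\Fil^N$ be the ideal generated by the monomials $\bs y^\beta$ with $\bs t\cdot\beta\ge N$. The associated graded ring of this filtration is a quotient of the polynomial ring over $R/\fm$ in variables of degrees $t_1,\dots,t_r$. Let $\Gamma\subseteq\bbN^r$ be the set of exponents of its standard monomials, for some term order. Then
\[
\ell(R/\Fil^N)=\#\{\beta\in\Gamma\mid\bs t\cdot\beta<N\}\quad\text{and}\quad\ell(R/\fm^N)\le\#\{\beta\in\Gamma\mid|\beta|<N\}\,.
\]
For the inequality, note that the induced filtration on $R/\fm^N$ is finite, that its factors are spanned by the $\bs y^\beta$ with $\beta\in\Gamma$, and that those with $|\beta|\ge N$ are zero.

Take a Stanley decomposition of $\Gamma$, that is, write it as a finite disjoint union of sets $\beta_j+\bbN^{Z_j}$ with $Z_j\subseteq\{1,\dots,r\}$. Since $\fm^N\subseteq\Fil^N$, each $Z_j$ has at most $d$ elements. The inequality above shows that at least $e(R)$ of them have exactly $d$ elements. As $\fa^N\subseteq\Fil^{ND}$, we obtain
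\[
e(\fa)\ge\lim_{N\to\infty}\frac{d!\,\ell(R/\Fil^{ND})}{N^d}=\sum_{|Z_j|=d}\frac{D^d}{\prod_{i\in Z_j}t_i}\ge\frac{D^d}{t_{r-d+1}\cdots t_r}\,e(R)\,.\qedhere
\]
\end{proof}

\begin{proposition}
\label{pr:factor}
Assume that $R$ and $S$ are complete, that $\dim S=d$, and that $S/\fn$ is infinite. There is a factorization $R\to T\to S$ through a complete local ring $T$ such that:
\begin{enumerate}[\quad\rm(1)]
\item
$R\to T$ is flat, and its closed fiber is a complete intersection;
\item
$T\to S$ is surjective, and $\pdim_TS=\dim T-d$;
\item
$e(T)\ge t_1\cdots t_{r-d}\,e(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem~1.1]{AFH}, there is a factorization $R\to Q\to S$ in which $Q$ is complete and flat over $R$, the ring $\bar Q:=Q/\fm Q$ is regular, and $Q\to S$ is surjective. Let $\bs z:=z_1,\dots,z_m$ in $Q$ lift a regular system of parameters of $\bar Q$. After adjoining to $Q$ power series variables that map to generators of $\fn$, we may assume that $(\bs z)S=\fn$ and $m\ge r$.

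Let $K$ be the kernel of $Q\to S$. The ideal $K\bar Q$ has finite colength. Both $Q$ and $S$ are flat over $R$, so a minimal free resolution of $S$ over $Q$ reduces to one of $S/\fm S$ over $\bar Q$. Thus $\pdim_QS=m$.

Choose $f_i\in(\bs z)^{t_i}$ such that $g_i:=y_i-f_i$ is in $K$. We are free to add to $f_i$ any element of $K(\bs z)^{t_i}$, and this ideal has finite colength in $\bar Q$. By prime avoidance for cosets \cite[Exercise~16.8]{Matsumura}, we can therefore arrange that $f_1,\dots,f_r$ is a regular sequence on $\bar Q$. Then $\bs g:=g_1,\dots,g_r$ is a regular sequence on $Q$, and $T:=Q/(\bs g)$ satisfies (1); see \cite[Corollary to Theorem~22.5]{Matsumura}. One has $\dim T=d+m-r$.

The ring $Q/(\bs z)$ is flat over $R$ and its closed fiber is a field, so the $y_i$ minimally generate its maximal ideal. Since $g_i\equiv y_i$ modulo $(\bs z)$, the $g_i$ are part of a minimal generating set of the maximal ideal of $Q$. Nagata's theorem \cite[Theorem~2.2.3]{Avramov} states that factoring out a regular element that annihilates a nonzero finitely generated module, and lies outside the square of the maximal ideal, lowers the projective dimension of the module by one. Hence $\pdim_TS=m-r$, which is (2).

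The maximal ideal of $T$ is $(\bs z)T$. Choose $\bs u:=u_1,\dots,u_{d+m-r}$ in $(\bs z)$ whose images generate a reduction of it. As $\bs g$ is a regular sequence, $e(T)$ is the multiplicity of the parameter ideal $(\bs g,\bs u)$ of $Q$. With $D$ and $\fa$ as in Lemma~\ref{le:weights}, set
\[
\fb:=\fa Q+(z_1^D,\dots,z_m^D)\,.
\]
Since $g_i\in(y_i)+(\bs z)^{t_i}$ and $u_j\in(\bs z)$, the elements $g_i^{D/t_i}$ and $u_j^D$ are integral over $\fb$. Computing the multiplicity of the ideal they generate gives
\[
\frac{D^{d+m}}{t_1\cdots t_r}\,e(T)\ge e(\fb)\,.
\]
The map $R[[Z_1,\dots,Z_m]]\to Q$ sending $Z_j$ to $z_j^D$ is flat, by the fiberwise criterion, and its closed fiber has length $D^m$. The ideal $\fb$ is extended from $\fa+(Z_1,\dots,Z_m)$, so $e(\fb)=D^me(\fa)$. Now (3) follows from Lemma~\ref{le:weights}.
\end{proof}

\begin{chunk}
\label{ch:inputs}
We collect the results from the literature that are needed to compare $e(T)$ with $e(S)$. Rings have prime characteristic $p$, and $q$ runs through the powers of $p$. Given a complex $G$ of free modules, $G^{[q]}$ is its base change along the $q$th power map. We write $\chi$ for the alternating sum of the lengths of homology modules. A \emph{short complex} over a local ring $B$ is a complex of finite free modules in degrees $0,\dots,\dim B$ whose homology is nonzero and of finite length.
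\begin{enumerate}[\quad\rm(1)]
\item
If $B$ is a complete local domain with algebraically closed residue field and $G$ is a short complex over $B$, then
\[
\lim_{q\to\infty}\frac{\chi(G^{[q]})}{q^{\dim B}}\ge e(B)\,.
\]
This bound on Dutta multiplicities was conjectured by Iyengar, Ma, and Walker~\cite{IMW} and is proved in \cite{OAI}; see also the introduction of \cite{KC}.
\item
If $B$ is a complete local ring with perfect residue field, $G$ is a short complex over $B$, and $M$ is a finitely generated $B$-module, then $\chi(G^{[q]}\otimes_BM)$ is $O(q^{\dim M})$; see \cite{Seibert}.
\item
If $G$ is a finite free resolution of $B/J$, then $G^{[q]}$ is a free resolution of $B/J^{[q]}$; see \cite[Th\'eor\`eme~I.1.7]{PS}.
\item
If $C$ is a local complete intersection and $C/J$ has finite length and finite projective dimension, then $\ell(C/J^{[q]})=q^{\dim C}\ell(C/J)$; see \cite{Dutta}.
\item
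If a flat local map from a complete local ring has a complete intersection as its closed fiber, then all of its fibers are locally complete intersections; see \cite{Tabaa}.
\end{enumerate}
\end{chunk}

\begin{chunk}[Proof of Theorem~\ref{th:flat}]
\label{ch:proof}
There is a flat local extension of $S$ that is complete, has algebraically closed residue field, and has maximal ideal generated by $\fn$. Replacing $S$ by it, and $R$ by its completion, changes neither the hypotheses nor the multiplicities.

If $S/\fm S$ has positive dimension, choose a superficial element $l$ for $\fn$ that is regular on $S/\fm S$. Then $l$ is regular on $S$, the ring $S/(l)$ is flat over $R$ with Cohen-Macaulay closed fiber, and $e(S/(l))=e(S)$. So we may assume $\dim S=d$.

Let $T$ be as in Proposition~\ref{pr:factor}, write $S=T/J$, and set $c:=\dim T-d$. It suffices to prove that $e(T)\le e(S)$. Let $P$ be the minimal free resolution of $S$ over $T$; it has length $c$. Choose $\bs l:=l_1,\dots,l_d$ in $T$ whose images generate a reduction of $\fn$, and let $G$ be the tensor product of $P$ with the Koszul complex on $\bs l$. This is a short complex over $T$, and it remains one over each quotient domain of $T$ of dimension $c+d$.

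The function $M\mapsto\chi(G^{[q]}\otimes_TM)$ is additive on exact sequences. Apply it to a prime filtration of $T$. Then \ref{ch:inputs}(1) and (2), with the associativity formula for $e(T)$, yield
\begin{equation}
\label{eq:lower}
\lim_{q\to\infty}\frac{\chi(G^{[q]})}{q^{c+d}}\ge e(T)\,.
\end{equation}
On the other hand, by \ref{ch:inputs}(3), the number $\chi(G^{[q]})$ is the Koszul Euler characteristic of $T/J^{[q]}$ with respect to $l_1^q,\dots,l_d^q$. Therefore
\begin{equation}
\label{eq:assoc}
\chi(G^{[q]})=q^d\sum_{\fq}\ell\bigl((T/J^{[q]})_{\fq}\bigr)\,e\bigl((\bs l)T/\fq\bigr)\,,
\end{equation}
where $\fq$ runs over the primes containing $J$ with $\dim T/\fq=d$.

Fix such a $\fq$. It corresponds to a minimal prime of $S$, so by flatness $\fp:=\fq\cap R$ is a minimal prime of $R$. The ring $C:=T_{\fq}/\fp T_{\fq}$ has dimension at most $c$, and it is a complete intersection by \ref{ch:inputs}(5). Since $T$ and $S$ are flat over $R$, the complex $P\otimes_TC$ is a finite free resolution of the finite length module $C/JC$. This gives
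\begin{align*}
\ell\bigl((T/J^{[q]})_{\fq}\bigr)
&\le\ell(R_{\fp})\,\ell(C/J^{[q]}C)\\
&\le q^c\,\ell(R_{\fp})\,\ell(C/JC)\\
&=q^c\,\ell(S_{\fq})\,.
\end{align*}
The first inequality comes from a composition series of $R_{\fp}$, the second from \ref{ch:inputs}(4), and the equality from the flatness of $S$ over $R$. Substituting in \eqref{eq:assoc} and using the associativity formula for $S$, we get
\[
\chi(G^{[q]})\le q^{c+d}\,e\bigl((\bs l)S\bigr)=q^{c+d}\,e(S)\,.
\]
With \eqref{eq:lower}, this proves $e(T)\le e(S)$.\qed
\end{chunk}

\end{document}
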